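\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\io}{\int_\Omega}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The stationary fractional KPZ problem]{The stationary KPZ equation with fractional diffusion: A short proof of existence in the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of Abdellaoui and Peral for the problem
\[
\left\{
\begin{array}{rcll}
(-\Delta)^s u&=&|\nabla u|^q+\lambda f&\text{ in }\Omega,\\
u&=&0&\text{ in }\RN\setminus\Omega,\\
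u&>&0&\text{ in }\Omega,
\end{array}
\right.
\]
with $\frac12<s<1$, $0\le f\in L^m(\Omega)$, $m>\frac{N}{q'(2s-1)}$ and $\lambda$ small. One kernel inequality and the contraction principle cover the subcritical, critical and supercritical cases together, for all $1<q<\frac{s}{1-s}$.

We also show that no solution with zero trace exists if $q\ge\frac{s}{1-s}$. In particular, the endpoint $q=\frac{s}{1-s}$ has to be removed from the original statement.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the solvability of the Dirichlet problem
\begin{equation}\label{P}
\left\{
\begin{array}{rcll}
(-\Delta)^s u&=&|\nabla u|^q+\lambda f&\text{ in }\Omega,\\
u&=&0&\text{ in }\RN\setminus\Omega,\\
u&>&0&\text{ in }\Omega.
\end{array}
\right.
\end{equation}
Throughout, $\Omega\subset\RN$ is a bounded $\mathcal C^2$ domain, $\frac12<s<1$, $N>2s$ (that is, $N\ge2$), $q>1$, $q'=\frac q{q-1}$, $\lambda>0$ and $f\ge0$. The fractional Laplacian
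\[
(-\Delta)^su(x)=a_{N,s}\,\mathrm{P.V.}\int_{\RN}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy
\]
is normalized to have symbol $|\xi|^{2s}$. The equation is a stationary nonlocal version of the growth model of Kardar, Parisi and Zhang \cite{KPZ}.

For $s=1$, Hansson, Maz'ya and Verbitsky \cite{HMV} solved the equation by successive approximations, bounding the gradients pointwise by a potential of $f$. See \cite{KV} for a general theory of such integral equations. Their method was carried over to the fractional equation in the whole space in \cite[Theorem 5.2]{AP} and in \cite{BO}. In bounded domains, the fractional problem with $q<\frac N{N-2s+1}$ and measure data was treated by Chen and V\'eron \cite{CV2}, and later in \cite{SOS}.

Larger exponents are the subject of the paper of Abdellaoui and Peral \cite{AP}. Their main result asserts that \eqref{P} is solvable for small $\lambda$ if $f\in L^m(\Omega)$, $m>\frac N{q'(2s-1)}$ and $q\le\frac s{1-s}$. It consists of Theorems 5.3, 5.6 and 5.7 there, which deal with $q<2s$, $q=2s$ and $q>2s$ respectively. The first case rests on a comparison principle, derived from a Harnack inequality and the Fredholm alternative, and on a supersolution obtained from a capacitary criterion. The other two rest on weighted regularity estimates, compactness and Schauder's theorem. For systems studied with related estimates, see \cite{ABDL}.

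We prove the result, with all the regularity stated in those three theorems, by one argument valid for $1<q<\frac s{1-s}$. The gradient of the Green function is dominated by the explicit kernel
\[
K(x,y)=|x-y|^{2s-1-N}\Big(1+\frac{|x-y|}{d(x)}\Big)^{1-s},\qquad d(x)=\operatorname{dist}(x,\partial\Omega).
\]
If $\KK$ is the corresponding integral operator, we check directly that $\KK[(\KK f)^q]\le C\,\KK f$. The iteration of \cite{HMV} is then a contraction. What is new is the verification of this inequality for a kernel which is singular at the boundary. It takes H\"older's inequality and the splitting of one integral into two parts. The only substantial results we quote are the classical pointwise bounds for the Green function, which are also the starting point of \cite{AP}.

The remaining value $q=\frac s{1-s}$ cannot be included, because the statement of \cite[Theorem 5.7]{AP} fails there. We show this by proving nonexistence for all $q\ge\frac s{1-s}$. Nonexistence in $W^{1,q}(\Omega)$ for $q>\frac1{1-s}$ is \cite[Theorem 6.1]{AP}, and the range $\frac s{1-s}<q<\frac1{1-s}$ is posed as an open problem in \cite[Section 7]{AP}.

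Section \ref{sec2} contains the notion of solution, the kernel inequality and the linear estimates. Existence is proved in Section \ref{sec3}. Nonexistence is proved in Section \ref{sec4}, which is not needed for the existence proof. Two questions are raised in Section \ref{sec5}.

\section{Preliminaries and kernel estimates}\label{sec2}

The letters $C,c$ denote positive constants depending only on $\Omega$ and on the exponents involved. We write $T_k(v)=\min\{v,k\}$ for $v\ge0$, and $H^s_0(\Omega)$ for the closure of $\mathcal C_0^\infty(\Omega)$ in $H^s(\RN)$. Cutting off near $\partial\Omega$ gives the standard criterion
\begin{equation}\label{trace}
v\in W^{1,1}_{loc}(\Omega),\quad |\nabla v|+\frac{|v|}d\in L^p(\Omega)\quad\Longrightarrow\quad v\in W^{1,p}_0(\Omega)\qquad(1\le p<\infty).
\end{equation}

Let $G$ be the Green function of $(-\Delta)^s$ in $\Omega$, and let $\GG g(x)=\io G(x,y)g(y)\,dy$. For $g\in L^1(\Omega,d^sdx)$, the function $v=\GG g$ is the unique weak solution of $(-\Delta)^sv=g$ in $\Omega$, $v=0$ in $\RN\setminus\Omega$; see \cite[Section 2]{CV1}. Hence the weak formulation of \eqref{P} used in \cite{AP,CV2} can be written as follows.

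\begin{Definition}\label{def}
A function $u\in W_0^{1,1}(\Omega)$, positive in $\Omega$ and extended by zero, is a \emph{solution} of \eqref{P} if $g=|\nabla u|^q+\lambda f$ belongs to $L^1(\Omega,d^sdx)$ and $u=\GG g$.
\end{Definition}

We use two classical facts, valid for distinct $x,y\in\Omega$. By Kulczycki \cite{K} and Chen and Song \cite{CS},
\begin{equation}\label{G1}
G(x,y)\asymp|x-y|^{2s-N}\min\Big\{1,\frac{d^s(x)d^s(y)}{|x-y|^{2s}}\Big\},
\end{equation}
meaning that the ratio of the two sides lies between $c$ and $C$. Moreover $G(\cdot,y)$ is smooth in $\Omega\setminus\{y\}$ and, by Bogdan, Kulczycki and Nowak \cite[Lemma 3.2]{BKN},
\begin{equation}\label{G2}
|\nabla_xG(x,y)|\le N\,h(x,y)\,G(x,y),\qquad h(x,y):=\frac1{|x-y|}+\frac1{d(x)}.
\end{equation}
Both facts are recalled in \cite[Section 2]{BJ}.

For $a>0$ and $t\in\mathbb R$, put
\[
K_{a,t}(x,y)=|x-y|^{a-N}\Big(1+\frac{|x-y|}{d(x)}\Big)^t .
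\]
Thus $K=K_{2s-1,1-s}$, and we set $\KK g(x)=\io K(x,y)g(y)\,dy$.

From \eqref{G1} we get $G\le CK_{2s,-s}$. This is clear if $|x-y|\le d(x)$, and otherwise it follows from $d(y)\le2|x-y|$. Since $|x-y|\,h(x,y)=1+|x-y|/d(x)$, we obtain
\begin{equation}\label{G3}
h^\sigma G\le CK_{2s-\sigma,\,\sigma-s}\quad\text{for }1\le\sigma<2s,\qquad\text{and in particular}\quad hG\le CK .
\end{equation}

\subsection{Two technical lemmas}

\begin{Lemma}\label{volume}
Let $0\le t<1$. If $a>t$, then for all $x\in\Omega$ and $R>0$,
\begin{equation}\label{vol}
\int_{\Omega\cap B_R(x)}|x-z|^{a-N}d^{-t}(z)\,dz\le CR^{a-t}.
\end{equation}
If $a>0$, then
\begin{equation}\label{mass}
\sup_{y\in\Omega}\io K_{a,t}(z,y)\,dz<\infty.
\end{equation}
\end{Lemma}

\begin{proof}
Since $\partial\Omega$ is compact and Lipschitz, the set $\{z\in\Omega\cap B_r(x):d(z)<\delta\}$ has measure at most $C\delta r^{N-1}$ for all $r,\delta>0$. Splitting $\Omega\cap B_r(x)$ into the part where $d\ge r$ and the layers $2^{-j-1}r\le d<2^{-j}r$, we find
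\[
\int_{\Omega\cap B_r(x)}d^{-t}\,dz\le Cr^{N-t}\Big(1+\sum_{j\ge0}2^{-j(1-t)}\Big)\le Cr^{N-t}.
\]
So the annulus $\frac r2\le|x-z|<r$ contributes at most $Cr^{a-t}$ to \eqref{vol}, and we sum over $r=2^{-j}R$, $j\ge0$. Estimate \eqref{mass} follows from \eqref{vol}, because
\[
K_{a,t}(z,y)\le|z-y|^{a-N}+|z-y|^{a+t-N}d^{-t}(z).\qedhere
\]
\end{proof}

The next inequality is the core of the proof. It is similar in spirit to the $3G$ inequalities used for linear gradient perturbations in \cite{BJ,CKS}.

\begin{Lemma}\label{key}
If $\e>0$ and $1-s\le\theta<s$, then for all distinct $x,y\in\Omega$,
\[
\io K(x,z)K_{\e,\theta}(z,y)\,dz\le CK(x,y).
\]
\end{Lemma}

\begin{proof}
Let $R=|x-y|$ and $B=\Omega\cap B_{R/2}(x)$. The function $K(x,z)=|x-z|^{s-N}h(x,z)^{1-s}$ is decreasing in $|x-z|$, so $K(x,z)\le2^NK(x,y)$ for $z\notin B$. By \eqref{mass}, the integral over $\Omega\setminus B$ is at most $CK(x,y)$.

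For $z\in B$ we have $\frac R2\le|z-y|\le\frac{3R}2$. As $R^\e\le C$, this gives
\[
K_{\e,\theta}(z,y)\le CR^{-N}\big(1+R^\theta d^{-\theta}(z)\big).
\]
The first term contributes
\[
R^{-N}\int_BK(x,z)\,dz\le CR^{2s-1-N}\Big(1+\frac R{d(x)}\Big)^{1-s}=CK(x,y).
\]
For the second term, the inequality $d(x)+|x-z|\le d(z)+2|x-z|$ yields
\[
K(x,z)\le2d^{s-1}(x)\Big(|x-z|^{2s-1-N}d^{1-s}(z)+|x-z|^{s-N}\Big).
\]
We apply \eqref{vol} with $(a,t)=(2s-1,\theta-1+s)$ and with $(a,t)=(s,\theta)$. In both cases $0\le t<1$ and $a-t=s-\theta>0$. Therefore
\[
R^{\theta-N}\int_BK(x,z)d^{-\theta}(z)\,dz\le Cd^{s-1}(x)R^{s-N}\le CK(x,y).\qedhere
\]
\end{proof}

\subsection{Regularity for the linear problem}

Only part (1) below is needed to construct a solution. Part (2) is the known regularity of truncations. We prove it for completeness, using H\"older's inequality as in \cite[Theorem 2.11]{AP} and the usual energy argument, as in \cite{LPPS}.

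\begin{Lemma}\label{linear}
Let $g\in L^1(\Omega)$ and $v=\GG g$.
\begin{enumerate}
\item We have $v\in W_0^{1,1}(\Omega)$ and, with $C_0=C_0(\Omega,s)$,
\begin{equation}\label{grad}
|\nabla v|+\frac{|v|}d\le C_0\,\KK|g|\quad\text{a.e. in }\Omega.
\end{equation}
\item If $g\ge0$, then $T_k(v)\in H_0^s(\Omega)\cap W_0^{1,\sigma}(\Omega)$ for all $k>0$ and $1\le\sigma<2s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By \eqref{G2} and \eqref{G3}, $|\nabla_xG|+G/d(x)\le CK$. By \eqref{mass}, $K(\cdot,y)$ is bounded in $L^1(\Omega)$ uniformly in $y$. The integral of $G(\cdot,y)$ over $\partial B_r(y)$ is $O(r^{2s-1})$ and tends to $0$ with $r$, so $\nabla_xG(\cdot,y)$ is the weak gradient of $G(\cdot,y)$ in all of $\Omega$. Fubini's theorem now gives $\nabla v=\io\nabla_xG(\cdot,y)g(y)\,dy$ in the weak sense, and \eqref{grad} follows. Since $\KK|g|\in L^1(\Omega)$, criterion \eqref{trace} applies.

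(2) By \eqref{G2} and H\"older's inequality for the measure $G(x,y)g(y)\,dy$, we have $|\nabla v|^\sigma\le N^\sigma v^{\sigma-1}\io h^\sigma Gg\,dy$. Also $T_k(v)^\sigma\le k^{\sigma-1}v$ and $1/d\le h$. Hence, by \eqref{G3},
\[
|\nabla T_k(v)|^\sigma+\Big(\frac{T_k(v)}d\Big)^\sigma\le Ck^{\sigma-1}\io K_{2s-\sigma,\,\sigma-s}(\cdot,y)g(y)\,dy .
\]
The right side is integrable by \eqref{mass}, so $T_k(v)\in W_0^{1,\sigma}(\Omega)$ by \eqref{trace}.

Finally, $v_n=\GG[T_n(g)]\in H^s_0(\Omega)$ is the energy solution with bounded datum $T_n(g)$. Test its equation with $T_k(v_n)$ and use $(a-b)(T_k(a)-T_k(b))\ge(T_k(a)-T_k(b))^2$. This gives $\|T_k(v_n)\|^2_{H_0^s}\le Ck\|g\|_{L^1}$. As $T_k(v_n)\uparrow T_k(v)$, we get $T_k(v)\in H_0^s(\Omega)$.
\end{proof}

\section{Existence via a pointwise potential estimate}\label{sec3}

In this section we assume that
\begin{equation}\label{H}
1<q<\frac s{1-s},\qquad 1\le m<\infty,\qquad m>\frac N{q'(2s-1)},
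\end{equation}
and that $f\in L^m(\Omega)$ is nonnegative and not identically zero. We set $V=\KK f$, a positive function on $\Omega$.

\begin{Proposition}\label{pot}
We have $V\in L^q(\Omega)$ and $\KK[V^q]\le C_1\|f\|_{L^m}^{q-1}\,V$ in $\Omega$, where $C_1=C_1(\Omega,s,q,m)$.
\end{Proposition}

\begin{proof}
Choose $\gamma$ with $\frac Nm<\gamma<q'(2s-1)$, and let
\[
\e=q(2s-1)-(q-1)\gamma,\qquad\theta=q(1-s).
\]
Then $\e>0$, and the condition on $q$ in \eqref{H} says exactly that $1-s<\theta<s$. Since $\gamma>\frac Nm$, H\"older's inequality gives $\io|z-y|^{\gamma-N}f(y)\,dy\le C\|f\|_{L^m}$ for all $z\in\Omega$. Comparing exponents, we see that
\[
K(z,y)=\big(|z-y|^{\gamma-N}\big)^{1/q'}K_{\e,\theta}(z,y)^{1/q}.
\]
By H\"older's inequality for the measure $f(y)\,dy$,
\[
V^q(z)\le C\|f\|_{L^m}^{q-1}\io K_{\e,\theta}(z,y)f(y)\,dy .
\]
Integrating in $z$ and using \eqref{mass}, we obtain $V\in L^q(\Omega)$. Integrating against $K(x,z)\,dz$ and using Lemma \ref{key}, we obtain the second assertion.
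\end{proof}

We come to the main result.

\begin{Theorem}\label{main}
Assume \eqref{H}, and let $0\le f\in L^m(\Omega)$, $f\not\equiv0$. There is $c=c(\Omega,s,q,m)>0$ such that, for $0<\lambda\le c/\|f\|_{L^m}$, problem \eqref{P} has a solution $u$ satisfying
\begin{equation}\label{point}
|\nabla u|+\frac ud\le2C_0\lambda\,\KK f\quad\text{a.e. in }\Omega.
\end{equation}
Moreover,
\begin{enumerate}
\item $u\in W_0^{1,q}(\Omega)$;
\item $T_k(u)\in H_0^s(\Omega)\cap W_0^{1,\sigma}(\Omega)$ for all $k>0$ and $1\le\sigma<2s$;
\item $u\,d^{1-s}\in W_0^{1,qm}(\Omega)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $\ell=2C_0\lambda$ and $A=C_1\|f\|_{L^m}^{q-1}$. We choose $c$ so that $\lambda\|f\|_{L^m}\le c$ implies
\[
qC_0A\,\ell^{q-1}\le\tfrac12 .
\]

\textsc{First step: construction of $u$.} Consider the set and the metric
\[
E=\{v\in W_0^{1,q}(\Omega):|\nabla v|\le\ell V\text{ a.e.}\},\qquad\rho(v,w)=\Big\|\frac{\nabla v-\nabla w}V\Big\|_{L^\infty(\Omega)}.
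\]
Since $V\in L^q(\Omega)$, a Cauchy sequence for $\rho$ converges in $W_0^{1,q}(\Omega)$, and pointwise bounds on the gradients pass to the limit. So $(E,\rho)$ is complete.

For $v\in E$, the function $|\nabla v|^q+\lambda f$ is integrable, and we define $\Phi(v)=\GG[|\nabla v|^q+\lambda f]$. By \eqref{grad} and Proposition \ref{pot},
\begin{equation}\label{inv}
|\nabla\Phi(v)|+\frac{\Phi(v)}d\le C_0(A\ell^q+\lambda)V\le\ell V .
\end{equation}
Hence $\Phi(v)\in E$, by \eqref{trace}. If $v,w\in E$, then $\big||\nabla v|^q-|\nabla w|^q\big|\le q\ell^{q-1}\rho(v,w)V^q$. The same two results give
\[
|\nabla\Phi(v)-\nabla\Phi(w)|\le qC_0A\,\ell^{q-1}\rho(v,w)V\le\tfrac12\rho(v,w)V .
\]
Thus $\Phi$ is a contraction of $E$. Its fixed point $u$ satisfies $u\ge\lambda\GG f>0$ in $\Omega$, so it solves \eqref{P}.

\textsc{Second step: regularity.} Estimate \eqref{point} is \eqref{inv}. Assertion (1) holds because $u\in E$, and (2) follows from Lemma \ref{linear}. Since $d^{1-s}(x)K(x,y)\le C|x-y|^{2s-1-N}$ and $|\nabla d|\le1$, estimate \eqref{point} shows that $w=u\,d^{1-s}$ satisfies
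\[
|\nabla w(x)|+\frac{w(x)}{d(x)}\le C\lambda\io|x-y|^{2s-1-N}f(y)\,dy .
\]
Define $p$ by $\frac1p=1-\frac1{q'm}$. By \eqref{H}, $|x|^{2s-1-N}\in L^p_{loc}(\RN)$. As $\frac1p+\frac1m=1+\frac1{qm}$, Young's convolution inequality shows that the right side is in $L^{qm}(\Omega)$. Now (3) follows from \eqref{trace}.
\end{proof}

\begin{Remark}
We have $2s<\frac s{1-s}$, and for $q=2s$ the condition on $m$ reads $m>\frac N{2s}$. So Theorem \ref{main} contains Theorems 5.3 and 5.6 of \cite{AP}. It also contains their Theorem 5.7 for every $q$ except $q=\frac s{1-s}$, for which see Remark \ref{endpoint}.
\end{Remark}

\section{Nonexistence for $q\ge\frac s{1-s}$}\label{sec4}

\begin{Theorem}\label{non}
Let $q\ge\frac s{1-s}$, $\lambda>0$ and $0\le f\in L^1(\Omega,d^sdx)$. Then problem \eqref{P} has no solution in the sense of Definition \ref{def}.
\end{Theorem}

\begin{proof}
Suppose that $u$ is a solution, and let $g=|\nabla u|^q+\lambda f$. Let $\nu$ be the inner unit normal. Fix $t_0>0$ so small that $(\xi,t)\mapsto\xi+t\nu(\xi)$ is a diffeomorphism of $\partial\Omega\times(0,t_0)$ onto $\{x\in\Omega:d(x)<t_0\}$, with $d(\xi+t\nu(\xi))=t$ and Jacobian between $\frac12$ and $2$. For integers $k\ge0$, set
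\[
t_k=2^{-k}t_0,\qquad\Omega_k=\{x\in\Omega:d(x)<t_k\},
\]
\[
J_k=\int_{\Omega_k}|\nabla u|\,dx,\qquad H_k=\int_{\Omega\setminus\Omega_k}g\,d^{s-1}dx .
\]
These numbers are finite, $J_k$ is nonincreasing and $H_k$ is nondecreasing. The constants below do not depend on $k$.

\textsc{First step.} We claim that
\begin{equation}\label{n1}
t_k^sH_k\le CJ_k .
\end{equation}
Let $y\in\Omega\setminus\Omega_k$, and let $\bar y\in\partial\Omega$ be a point nearest to $y$. The points $x=\xi+t\nu(\xi)$ with $|\xi-\bar y|<d(y)$ and $\frac{t_k}2<t<t_k$ form a subset of $\Omega_k$ of measure at least $c\,t_kd^{N-1}(y)$. They satisfy $|x-y|\le3d(y)$, and hence $G(x,y)\ge c\,t_k^sd^{s-N}(y)$ by \eqref{G1}. It follows that
\[
\int_{\Omega_k}G(x,y)\,dx\ge c\,t_k^{1+s}d^{s-1}(y).
\]
Since $u=\GG g$, we get $\int_{\Omega_k}u\,dx\ge c\,t_k^{1+s}H_k$. On the other hand $u\in W_0^{1,1}(\Omega)$, so integration along the normals gives $\int_{\Omega_k}u\,dx\le Ct_kJ_k$. This proves \eqref{n1}.

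\textsc{Second step.} The layer $L_j=\Omega_j\setminus\Omega_{j+1}$ has measure at most $Ct_j$, and $\int_{L_j}|\nabla u|^qdx\le t_j^{1-s}(H_{j+1}-H_j)$. By H\"older's inequality,
\[
\int_{L_j}|\nabla u|\,dx\le Ct_j^{1-s/q}(H_{j+1}-H_j)^{1/q}.
\]
The hypothesis on $q$ means that $1-\frac sq\ge s$. Summing over $j\ge k$, we obtain
\begin{equation}\label{n2}
J_k\le C\sum_{j\ge k}t_j^s\,(H_{j+1}-H_j)^{1/q}.
\end{equation}

\textsc{Third step.} For $j\ge k$, \eqref{n1} gives $H_{j+1}\le Ct_j^{-s}J_k$. Inserting this in \eqref{n2} yields $J_k\le Ct_k^{s/q'}J_k^{1/q}$, that is, $J_k\le Ct_k^s$. By \eqref{n1}, the nondecreasing sequence $H_k$ is bounded, so its increments tend to zero. Using \eqref{n1} and \eqref{n2} once more,
\[
H_k\le C\sup_{j\ge k}\,(H_{j+1}-H_j)^{1/q}\longrightarrow0\quad\text{as }k\to\infty.
\]
Therefore every $H_k$ vanishes. Then $g=0$ and $u=\GG g=0$, which contradicts $u>0$.
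\end{proof}

\begin{Remark}\label{endpoint}
Let $q=\frac s{1-s}$, so that $q'(2s-1)=s$. For $m>\frac Ns$ and small $\lambda$, \cite[Theorem 5.7]{AP} asserts that there is a weak solution with $u\,d^{1-s}\in W_0^{1,qm}(\Omega)$. By Hardy's inequality, such a function satisfies
\[
d^{1-s}\Big(|\nabla u|+\frac ud\Big)\in L^{qm}(\Omega).
\]
Since $sqm>1$, we have $d^{s-1}\in L^{(qm)'}(\Omega)$, and so $u\in W_0^{1,1}(\Omega)$ by \eqref{trace}. Also $|\nabla u|^qd^s=(d^{1-s}|\nabla u|)^q$ is integrable. Thus $u$ would be a solution in the sense of Definition \ref{def}, which Theorem \ref{non} excludes. Consequently, Theorem \ref{main} covers every exponent $q$ for which the assertion of \cite{AP} holds.
\end{Remark}

\section{Two open questions}\label{sec5}

\begin{enumerate}
\item The construction in Theorem \ref{main} applies to any nonzero $0\le f\in L^1(\Omega)$ with $\KK f\in L^q(\Omega)$ and $\KK[(\KK f)^q]\le A\,\KK f$ for some $A$. However, $K$ ignores the decay of $G(x,y)$ as $y\to\partial\Omega$. Does a condition of this type for the sharper kernel $hG$ characterize the admissible data, in the manner of \cite{HMV}?
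\item Theorem \ref{non} uses that $u$ has zero trace, and viscosity solutions of related equations may fail to attain their boundary values \cite{BT,QR}. For $q\ge\frac s{1-s}$, which data $f\in L^m(\Omega)$ admit a solution of $u=\GG[|\nabla u|^q+\lambda f]$ with nonzero trace?
\end{enumerate}

\end{document}
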